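# Microlocal hypoellipticity in Colombeau algebras by freezing the symbol

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Hörmann, Oberguggenberger and Pilipović that a differential operator with Colombeau coefficients preserves the generalized wave front set wherever its symbol is hypoelliptic. After a modulation and a dilation, the operator is a number times a small perturbation of the identity, and both inclusions of the theorem follow. The proof uses only calculus and Fourier inversion. It also applies to determined and overdetermined systems.

## 1. The theorem

Let $\Omega\subseteq\mathbb R^n$ be open and $D=-i\partial$. A net $(u_\varepsilon)_{0<\varepsilon\le1}$ in $C^\infty(\Omega)$ is *moderate* if each derivative, on each compact set, is $O(\varepsilon^{-p})$ as $\varepsilon\to0$ for some $p$. It is *null* if these bounds hold for every real $p$. The Colombeau algebra $\mathcal G(\Omega)$ consists of the moderate nets modulo the null nets. We work with fixed representatives. A net of positive numbers is of *slow scale* if it is $O(\varepsilon^{-t})$ for every $t>0$.

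As in [HOP], $u\in\mathcal G(\Omega)$ is *regular* at $(x_0,\xi_0)$, $\xi_0\ne0$, if there are an open neighbourhood $V$ of $x_0$ and an open cone $\Theta\ni\xi_0$ such that, for every $\varphi\in C_c^\infty(V)$,

$$
\exists N\ \ \forall l\in\mathbb N_0\ \ \exists C,\varepsilon_0>0:\qquad
|\widehat{\varphi u_\varepsilon}(\xi)|\le C\varepsilon^{-N}(1+|\xi|)^{-l}\quad(\xi\in\Theta,\ \varepsilon<\varepsilon_0).
\tag{1}
$$

The points where $u$ is not regular form the *generalized wave front set* $\mathrm{WF}_g(u)$. By its definition, this is a closed conic subset of $\Omega\times(\mathbb R^n\setminus0)$.

**Theorem** ([HOP, Theorem 3.2]). *Let $P$ be a differential operator of order $m$ with coefficients in $\mathcal G(\Omega)$, represented by the symbols $P_\varepsilon(x,\xi)=\sum_{|\gamma|\le m}a_{\gamma,\varepsilon}(x)\xi^\gamma$. Let $U\subseteq\Omega$ be open, let $\Gamma\subseteq\mathbb R^n\setminus0$ be an open cone, and let $m_0\in\mathbb R$ and $0\le\delta<\rho\le1$. Assume the following for every compact $K\subset U$.*

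**(H1)** *There are $q>0$, a slow scale net $r_\varepsilon$ and $\varepsilon_0>0$ such that*

$$|P_\varepsilon(x,\xi)|\ge\varepsilon^q(1+|\xi|)^{m_0}$$

*for $(x,\xi)\in K\times\Gamma$, $|\xi|\ge r_\varepsilon$ and $\varepsilon<\varepsilon_0$.*

**(H2)** *For every multi-index $\alpha$ there are slow scale nets $s_{\alpha,\varepsilon}$, $r_{\alpha,\varepsilon}$ and $\varepsilon_\alpha>0$ such that*

$$|\partial_x^\alpha\partial_\xi^\beta P_\varepsilon(x,\xi)|\le s_{\alpha,\varepsilon}\,|P_\varepsilon(x,\xi)|\,(1+|\xi|)^{\delta|\alpha|-\rho|\beta|}$$

*for $|\beta|\le m$, $(x,\xi)\in K\times\Gamma$, $|\xi|\ge r_{\alpha,\varepsilon}$ and $\varepsilon<\varepsilon_\alpha$.*

*Then, with $\Lambda=U\times\Gamma$, every $u\in\mathcal G(\Omega)$ satisfies*

$$\Lambda\cap\mathrm{WF}_g(u)=\Lambda\cap\mathrm{WF}_g(Pu).$$

### Previous proofs

For smooth coefficients and distributions the result is classical; see [H, Theorem 22.1.4]. Two approaches have been used in the Colombeau setting.

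The original proof in [HOP] follows [H, Theorem 8.3.1]. It constructs approximate solutions of the transposed equation to every order and estimates them in six steps. This gives one inclusion. The other comes from the regularity of the coefficients and a product theorem of Hörmann and Kunzinger [HK].

The second approach uses pseudodifferential operators. Garetto, Gramchev and Oberguggenberger [GGO] develop a calculus of generalized symbols and obtain regularity results by constructing parametrices for hypoelliptic symbols. Garetto and Hörmann [GH] use such a calculus to prove microlocal regularity for slow scale symbols of type $(1,0)$ with an elliptic lower bound $(1+|\xi|)^m/s_\varepsilon$, where $s_\varepsilon$ is of slow scale. For differential operators this is a special case of the theorem.

The simplest earlier proof of the full statement that I know is the one in [HOP].

### What is new

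Section 2 proves the theorem exactly as stated, without using any result from these papers. Its main step is the identity

$$T(Pu)=c\,(I+\lambda^{-\kappa}R)\,Tu .$$

Here $T$ is a modulation followed by a dilation, $\lambda$ is the size of the frequency, $\kappa>0$, $c$ is a *number*, and $R$ is a differential operator with coefficients bounded in $C^\infty$. No parametrix or approximate solution is constructed, and $1/P_\varepsilon$ is never differentiated. Section 3 compares the proof with the original one, and Section 4 extends the theorem to systems.

Several ingredients have precedents. Vernaeve [V, §5] showed that generalized microlocal regularity can be tested at frequencies $|\xi|\ge\varepsilon^{-a}$, $a>0$, and with shrinking cutoffs. Lemma 1 combines this idea with the description of the classical wave front set by wave packets [CF], [F, Theorem 3.22], [KKI], or by scaled families of test functions [Ve]. Freezing coefficients and improving an estimate by iteration are standard devices of elliptic theory.

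## 2. The proof

Put

$$\sigma=\frac{\rho+\delta}{2}\in(0,1),\qquad \kappa=\frac{\rho-\delta}{4}>0,\qquad\text{so that}\quad \sigma-\delta=\rho-\sigma=2\kappa .$$

A *probe* is a sequence $(\varepsilon_j,x_j,\xi_j)$ in $(0,1]\times\Omega\times(\mathbb R^n\setminus0)$ with the following properties, where $\lambda_j=1+|\xi_j|$:

- $\varepsilon_j\to0$, and $1/\varepsilon_j\le\lambda_j^A$ for some constant $A>0$;
- $(x_j,\xi_j/|\xi_j|)$ converges to a point of $\Omega\times S^{n-1}$, called the *limit* of the probe.

Then $\lambda_j\to\infty$ and $h_j:=\lambda_j^{-\sigma}\to0$.

From now on we omit the index $j$. Estimates along a probe are meant for large $j$. Their constants, and the index from which they hold, may depend on any fixed data, such as the probe or the order of a derivative. The inequality $1/\varepsilon\le\lambda^A$ has two consequences:

$$
\begin{gathered}
\text{each power of }\varepsilon\text{ is }O(\lambda^M)\text{ for some }M,\\
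\text{each slow scale net is }O(\lambda^t)\text{ for every }t>0.
\end{gathered}
\tag{2}
$$

Let $B$ be the closed unit ball. Given a probe and $u\in\mathcal G(\Omega)$, define a sequence of smooth functions on $B$, for large $j$, by

$$Tu(y)=e^{-i\xi\cdot(x+hy)}\,u_\varepsilon(x+hy).$$

A *test sequence* is a sequence $\chi=(\chi_j)$ of smooth functions supported in the interior of $B$, with $\|\partial^\alpha\chi\|_\infty=O(1)$ for every $\alpha$. For a sequence $v$ of smooth functions on $B$, we write

$$v=O_w(\lambda^t)\quad\text{if}\quad\int_B v\chi\,dy=O(\lambda^t)\ \text{ for every test sequence }\chi .$$

We call $v$ *negligible* if $v=O_w(\lambda^t)$ for every real $t$.

### Probes detect the wave front set

**Lemma 1.** *Let $u\in\mathcal G(\Omega)$.*

(a) *If the limit of a probe is not in $\mathrm{WF}_g(u)$, then $Tu$ is negligible.*

(b) *If $(x_0,\xi_0)\in\mathrm{WF}_g(u)$ and $|\xi_0|=1$, then there are probes with limits arbitrarily close to $(x_0,\xi_0)$ along which $Tu$ is not negligible.*

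*Proof.* For a cutoff $\varphi\in C_c^\infty(\Omega)$ write $F_\varepsilon=\widehat{\varphi u_\varepsilon}$. By moderateness there is $p$ such that, for small $\varepsilon$,

$$\|F_\varepsilon\|_\infty\le\|\varphi u_\varepsilon\|_{L^1}\le\varepsilon^{-p}.\tag{3}$$

(a) Take $V$ and $\Theta$ as in (1) for the limit of the probe, and take $\varphi\in C_c^\infty(V)$ equal to $1$ near $\lim x_j$. Since $\xi/\lambda$ converges to a point of $\Theta$, there is $a\in(0,\frac12]$ such that, for large $j$,

$$|\eta|\le a\lambda\quad\Longrightarrow\quad \xi+\eta\in\Theta\ \text{ and }\ 1+|\xi+\eta|\ge\lambda/2 .$$

Use (1) when $|\eta|\le a\lambda$, and (3) when $|\eta|>a\lambda$. By (2) there is $M$ such that, for every $l$,

$$|F_\varepsilon(\xi+\eta)|\le C_l\,\lambda^{M-l}(1+|\eta|)^l\qquad\text{for all }\eta\in\mathbb R^n .$$

For large $j$ we have $\varphi=1$ on $x+hB$, so Fourier inversion gives

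$$Tu(y)=(2\pi)^{-n}\int F_\varepsilon(\xi+\eta)\,e^{i\eta\cdot(x+hy)}\,d\eta .$$

Integrating against a test sequence $\chi$ and substituting $\zeta=-h\eta$, we get

$$
\Big|\int Tu\,\chi\,dy\Big|\le\int|F_\varepsilon(\xi+\eta)|\,|\widehat\chi(-h\eta)|\,d\eta
\le C_l\,\lambda^{M-l}h^{-n-l}\int(1+|\zeta|)^l|\widehat\chi(\zeta)|\,d\zeta .
$$

The last integral is $O(1)$, because $\chi$ is bounded in the Schwartz space. The right side is therefore $O(\lambda^{M+\sigma n-(1-\sigma)l})$. Since $\sigma<1$ and $l$ is arbitrary, $Tu$ is negligible.

(b) Let $V\Subset\Omega$ be an arbitrarily small open ball about $x_0$, and $\Theta$ an arbitrarily narrow open cone about $\xi_0$. Then (1) fails for some $\varphi\in C_c^\infty(V)$. In particular it fails for $N=p+1$, with $p$ from (3). So there are an integer $l$ and sequences $\varepsilon_j\to0$ and $\xi_j\in\Theta$ such that, with $\lambda=1+|\xi|$,

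$$\varepsilon^{-p-1}\lambda^{-l}<|F_\varepsilon(\xi)|\le\varepsilon^{-p}.$$

It follows that $1/\varepsilon<\lambda^l$ and $|F_\varepsilon(\xi)|>\lambda^{-l}$. In particular $h=\lambda^{-\sigma}\to0$.

It remains to choose the points $x_j$. Fix a smooth $\psi$ supported in the interior of $B$ with $\int\psi=1$, and put

$$G(z)=\int e^{-i\xi\cdot(z+hy)}\,(\varphi u_\varepsilon)(z+hy)\,\psi(y)\,dy .$$

For large $j$ the function $G$ is supported in $V$, and Fubini's theorem gives $\int G\,dz=F_\varepsilon(\xi)$. Hence some $x=x_j\in V$ satisfies $|G(x)|\ge\lambda^{-l}/\operatorname{vol}(V)$.

After passing to a subsequence, $(\varepsilon_j,x_j,\xi_j)$ is a probe with limit in $\overline V\times\overline\Theta$. The number $G(x)$ is the integral of $Tu$ against the test sequence $\varphi(x+hy)\psi(y)$. So $Tu$ is not negligible. ∎

### Freezing the symbol

**Lemma 2.** *Assume (H1) and (H2). Along any probe with limit in $\Lambda$,*

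$$T(Pu)=c\,(I+\lambda^{-\kappa}R)\,Tu.\tag{4}$$

*Here $c$ is a sequence of nonzero numbers with $|c|+|c|^{-1}=O(\lambda^M)$ for some $M$. Also, $R$ is a sequence of differential operators of order at most $m$ whose coefficients, and each of their derivatives, are $O(1)$ uniformly on $B$.*

*Proof.* For large $j$ we have $\xi\in\Gamma$, and the balls $x+hB$ lie in a fixed compact set $K\subset U$. By (2), $|\xi|$ eventually exceeds any given slow scale net. So (H1), and (H2) for each fixed $\alpha$, hold at all points $(x+hy,\xi)$, $y\in B$, for large $j$.

The modulation and dilation in $T$ turn $D$ into $\xi+h^{-1}D_y$. Expanding the polynomial $P_\varepsilon(x+hy,\cdot)$ at $\xi$ gives

$$T(Pu)=\sum_{|\beta|\le m}b_\beta\,D_y^\beta\,Tu,\qquad
b_\beta(y)=\frac{h^{-|\beta|}}{\beta!}\,(\partial_\xi^\beta P_\varepsilon)(x+hy,\xi).$$

Let $c$ be a value of largest modulus of $b_0(y)=P_\varepsilon(x+hy,\xi)$ on $B$. In view of (2), the bound on $c$ follows from moderateness of the coefficients of $P$, and the bound on $1/c$ follows from (H1).

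Each $y$-derivative produces a factor $h=\lambda^{-\sigma}$. So for $(\alpha,\beta)\ne(0,0)$, (H2) and (2) give, uniformly on $B$,

$$
|\partial_y^\alpha(b_\beta/c)|\le s_{\alpha,\varepsilon}\,\lambda^{(\delta-\sigma)|\alpha|+(\sigma-\rho)|\beta|}
=s_{\alpha,\varepsilon}\,\lambda^{-2\kappa(|\alpha|+|\beta|)}=O(\lambda^{-\kappa}).
\tag{5}
$$

The function $b_0/c$ equals $1$ at some point of $B$, and its gradient is $O(\lambda^{-\kappa})$ by (5). Hence $b_0/c-1=O(\lambda^{-\kappa})$ on $B$ as well. Therefore

$$R=\lambda^\kappa\Big(\sum_{|\beta|\le m}(b_\beta/c)\,D_y^\beta-I\Big)$$

has the stated properties. ∎

### Proof of the theorem

Fix a probe with limit in $\Lambda$. We claim that

$$Tu\text{ is negligible}\iff T(Pu)\text{ is negligible}.\tag{6}$$

By the product rule, the transpose of $R$ maps test sequences to test sequences. So integration by parts shows that $R$ preserves each class $O_w(\lambda^t)$. If $Tu$ is negligible, then (4) shows that $T(Pu)$ is negligible.

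Conversely, suppose that $T(Pu)$ is negligible, and write (4) as

$$Tu=c^{-1}T(Pu)-\lambda^{-\kappa}R\,Tu .$$

The first term on the right is negligible. Thus

$$Tu=O_w(\lambda^t)\quad\Longrightarrow\quad Tu=O_w(\lambda^{t-\kappa}).\tag{7}$$

By moderateness and (2), $Tu=O_w(\lambda^t)$ for some $t$. By (7) this holds for every $t$, which proves (6).

Now let $f$ be either of $u$ and $Pu$, and let $g$ be the other. Let $(x_0,\xi_0)\in\Lambda\cap\mathrm{WF}_g(f)$, where we may assume $|\xi_0|=1$. Since $\Lambda$ is open, Lemma 1(b) gives probes with limits in $\Lambda$, arbitrarily close to $(x_0,\xi_0)$, along which $Tf$ is not negligible. By (6), $Tg$ is not negligible along these probes. By Lemma 1(a), their limits lie in $\mathrm{WF}_g(g)$. This set is closed, so it contains $(x_0,\xi_0)$. This proves both inclusions. ∎

## 3. Comparison with the original proof

| Part of the proof in [HOP] | What replaces it |
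|---|---|
| Choosing new slow scale factors and radii at each step, while keeping the powers of $\varepsilon$ independent of the order of approximation (Assumptions 1 and 2) | Observation (2), together with Lemma 1(b) |
| The formula for the remainder, and estimates for the transposed symbol, for all derivatives of $1/P_\varepsilon$, and for their products (Lemma 2.1, Steps 1–4) | Estimate (5), which is (H2) after a change of variables |
| Estimates for all powers of the remainder and for the approximate solutions (Lemma 2.2, Steps 5 and 6) | Implication (7) |
| The Fourier estimate for the approximate solutions (Lemma 2.3) | Lemma 1(a) |
| A separate argument for the other inclusion (Lemma 3.1, Remark 3.3, and the product theorem of [HK]) | The same identity (4) |

Two choices account for the saving. First, a failure of (1) always occurs along a sequence on which $1/\varepsilon$ is at most a power of the frequency, so only one asymptotic parameter is needed. Second, on a ball of radius $\lambda^{-\sigma}$ with $\delta<\sigma<\rho$, the symbol is constant up to a small relative error. It is then enough to divide by one of its values.

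## 4. Systems

The argument extends to matrices of operators, which need not be square. The wave front set of a vector is the union of the wave front sets of its components.

**Proposition.** *Let $P$ be a $k'\times k$ matrix of differential operators of order at most $m$ with coefficients in $\mathcal G(\Omega)$. Assume (H1) and (H2) with their inequalities replaced by*

$$
\begin{aligned}
|P_\varepsilon(x,\xi)w|&\ge\varepsilon^q(1+|\xi|)^{m_0}|w|,\\
|\partial_x^\alpha\partial_\xi^\beta P_\varepsilon(x,\xi)w|&\le s_{\alpha,\varepsilon}\,|P_\varepsilon(x,\xi)w|\,(1+|\xi|)^{\delta|\alpha|-\rho|\beta|}
\end{aligned}
$$

*for all $w\in\mathbb C^k$, with Euclidean norms. Then $\Lambda\cap\mathrm{WF}_g(u)=\Lambda\cap\mathrm{WF}_g(Pu)$ for all $u\in\mathcal G(\Omega)^k$.*

*Proof.* Lemma 1 applies componentwise, so it suffices to prove (6). Define the matrices $b_\beta$ as before, and put $c=b_0(0)$ and $\mu(w)=\max_{y\in B}|b_0(y)w|$. The computation in (5), followed by the mean value inequality, gives

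$$|\partial_y^\alpha b_\beta(y)w|\le C_\alpha\lambda^{-\kappa}\mu(w)\quad\text{for }(\alpha,\beta)\ne(0,0),\qquad |(b_0(y)-c)w|\le C\lambda^{-\kappa}\mu(w),$$

uniformly in $y$ and $w$. The second estimate implies that, for large $j$, $\mu(w)\le2|cw|$ for all $w$.

By the lower bound on $P_\varepsilon$, the matrix $c$ is injective, and its left inverse $c^+=(c^*c)^{-1}c^*$ has norm at most $\varepsilon^{-q}\lambda^{-m_0}$. By moderateness and (2), both $c$ and $c^+$ are $O(\lambda^M)$ for some $M$. Since $cc^+$ is an orthogonal projection, $\mu(c^+z)\le2|z|$ for all $z\in\mathbb C^{k'}$. Consequently

$$R=\lambda^\kappa\Big(\sum_{|\beta|\le m}b_\beta D_y^\beta-c\Big)c^+$$

has coefficients bounded in $C^\infty(B)$, and $T(Pu)=(I+\lambda^{-\kappa}R)(c\,Tu)$.

Apply the proof of (6) to $c\,Tu$. It shows that $T(Pu)$ is negligible if and only if $c\,Tu$ is. By the bounds on $c$ and $c^+$, this holds if and only if $Tu=c^+c\,Tu$ is negligible. ∎
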